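# Exponentially Convergent Weighting of Unstable Periodic Orbits of Spatiotemporal Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that unstable periodic orbits, pruned by the conditioning of their Newton matrices and weighted by their Floquet multipliers, reproduce the natural averages of a chaotic flow in any dimension. Neither Axiom A nor a symbolic dynamics is used. We assume that smooth ensembles relax exponentially and that the natural measure has only one zero Lyapunov exponent. The error of an incomplete set of orbits is bounded by a deficit computed from that set. If the hyperbolicity constant also has a power-law tail, then $N$ orbits of period at most $N+2$ give the time-average pattern of the Kuramoto-Sivashinsky equation with error $O(e^{-cN})$, in place of the empirical $O(1/N)$ of escape-time weighting.

---

Spatiotemporal chaos is often described through its averages, and one would like to obtain these from exact solutions of the equations of motion. Zoldi [1] combined 127 unstable periodic orbits (UPOs) and 80 unstable stationary solutions (USS) of the Kuramoto-Sivashinsky (KS) equation using the escape-time weighting (ETW) of Ref. [2]. The error in the time-average pattern appeared to fall as $O(1/N)$, where $N$ is the number of solutions in the average. No proof of convergence was given.

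For Axiom-A attractors the correct weights are known. They are inverse stability determinants [3-5], and for analytic systems with a complete list of orbits, cycle expansions converge faster than exponentially in the period [6]. High-dimensional attractors are usually not uniformly hyperbolic [7]. Outside Axiom A, these weights and their stability-ordered truncations have mainly been tested numerically [8-10]. Recent methods instead fit the weights to a chaotic trajectory [11,12], and Ref. [12] notes that the accuracy of stability ordering has not been established. Rigorous nonuniform results include approximation of expanding measures by selected orbits [13], orbit counting by countable symbolic dynamics [14], and equidistribution to the measure of maximal entropy [15].

In this report we prove a periodic orbit formula for the natural measure, with an error bound, for nonuniformly hyperbolic flows in any dimension. To our knowledge no such bound was known in this generality, either for complete or for incomplete sets of orbits. We then deduce exponential convergence in $N$ for the KS pattern.

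The weights are those of Hannay and Ozorio de Almeida [3], who derived them heuristically from ergodicity. Smoothing the delta function in the trace formula is standard [16]. Selecting orbits by their hyperbolicity appears in Ref. [13], and inverting the linearized periodic problem is the basis of periodic shadowing [17]. Hypotheses like ours were used for other purposes in Refs. [18,19]. The new step compares the exact orbits, weight for weight, with closed trajectories that receive two small kicks. Mixing alone determines the statistics of such trajectories.

The escape times themselves cannot be kept. ETW gives an orbit the weight $\sum_i1/\lambda_i$, summed over its positive Lyapunov exponents. On a mixing Axiom-A attractor these weights lie between two positive constants. The equally weighted orbits of period up to $T$ converge to the ergodic measure of maximal entropy [20]. Any limit of the ETW averages is therefore an invariant measure bounded by a multiple of that measure, and so equals it. It differs from the natural measure whenever two UPOs have different sums of positive exponents [5]. The $O(1/N)$ law is thus not a general asymptotic law for ETW.

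We consider the KS equation with rigid boundary conditions,
$$\partial_tu=-u\,\partial_xu-\partial_x^2u-\partial_x^4u,\qquad u=\partial_xu=0\ \text{ at }x=0,L.\tag{1}$$
Its long-time dynamics is that of an ordinary differential equation. To bound solutions by the method of Ref. [21], write $u=v+B$, where $B=3(x-L/2)$ is cut off smoothly to zero within $\epsilon$ of the walls. In $L^2$ norms,
$$\tfrac12\tfrac{d}{dt}\|v\|^2\le-\tfrac12\|v_{xx}\|^2+\tfrac12\|v\|^2-\tfrac12\int B'v^2+C\|v\|\le-\|v\|^2+C\|v\|.$$
The last step holds for small $\epsilon$, since $|B'|\le C/\epsilon$ and $v^2\le\epsilon^3\|v_{xx}\|^2$ in the wall layers. Parabolic smoothing then gives a compact global attractor.

The terms $-uu_x-u_{xx}$, cut off outside an absorbing ball, map $H_0^2$ smoothly to $L^2$. The eigenvalues of $\partial_x^4$ are $k_j^4$ with $k_j=(j+\frac12)\pi/L+o(1)$. When $k_{d+1}^2-k_d^2$ is large enough, the inertial manifold theorem [22] gives an invariant $C^{1+\alpha}$ graph over the first $d$ eigenfunctions that contains the attractor and tracks every solution exponentially. On this graph Eq. (1) becomes the inertial form
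$$\dot z=F(z),\qquad z\in\mathbb R^d,\qquad F\in C^{1+\alpha},\quad 0<\alpha\le1.\tag{2}$$
The field $u_z(x)$ is a Lipschitz function of $z$, uniformly in $x$.

Theorem 1 below applies to any system (2), including a finite-difference model such as that of Ref. [1]. Let $\Phi^t$ be the flow, and let $U$ be a bounded open set with $\Phi^t(\overline U)\subset U$ for $t>0$. For KS we take $U$ where the cutoff is inactive. After changing $F$ away from $\overline U$ we may assume that it has compact support. Then $\|D\Phi^t\|\le e^{\Gamma|t|}$ for some $\Gamma$, and the Hölder constant of $D\Phi^t$ grows at most exponentially. For a function $\varphi$ we write $\|\varphi\|=\sup|\varphi|+\operatorname{Lip}\varphi$.

Our first hypothesis is exponential relaxation of ensembles.

**(A)** There are a probability measure $\mu$ and a rate $\gamma>0$ such that
$$\Big|\int\rho\,(\varphi\circ\Phi^t)\,dz-\mu(\varphi)\int\rho\,dz\Big|\le Ce^{-\gamma t}\|\rho\|\,\|\varphi\|\tag{3}$$
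for all $t\ge0$ and all Lipschitz $\varphi$ and $\rho$, with $\rho$ supported in $U$.

The natural measure $\mu$ is then invariant and supported in $\Phi^1(\overline U)$, a compact subset of $U$. The time-average pattern is $\bar u(x)=\int u_z(x)\,d\mu(z)$.

To state the second hypothesis, fix $\chi>0$. Let $H(z)\in[1,\infty]$ be the least $H$ such that $|F(z)|\ge1/H$ and every unit vector $g$ can be written as
$$g=g^s+g^u+\xi F(z),\qquad|\xi|\le H,\qquad|D\Phi^t(z)g^s|,\ |D\Phi^{-t}(z)g^u|\le He^{-\chi t}\quad(t\ge0).\tag{4}$$

**(B)** For some $\chi>0$, $H$ is finite $\mu$-almost everywhere.

By Oseledets' theorem, (B) holds if $\mu$ is ergodic, is not a point mass, and has only one zero exponent. It allows tangencies, stationary solutions on the attractor, and UPOs with different numbers of unstable directions. For an exponential rate we also use a tail bound.

**(C)** $\mu(H>R)\le CR^{-\beta}$ for some $\beta>0$ and all $R\geq1$.

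Define
$$q(R)=\mu\{z:\ H(\Phi^tz)>R\text{ for some }0\le t\le\ln R\}.$$
Transporting the splitting (4) gives $H(\Phi^tz)\le e^{2\Gamma|t|}H(z)$. Under (B), the ergodic theorem applied to the bounded function $\ln H\circ\Phi^1-\ln H$ shows that $t^{-1}\ln H(\Phi^tz)$ converges almost everywhere. The limit is zero, because this quantity tends to zero in measure. Hence $q(R)\to0$. Under (C), a union bound gives $q(R)\le C(1+\ln R)R^{-\beta}$.

We now define the pruning and the weights. Fix a small $\kappa>0$ and a large even integer $n$, and put $R=e^{\kappa n}$. From here on, constants may depend on the flow and on $\kappa$, but not on $n$. The multiple-shooting residual of $X=(z_0,\dots,z_{n-1},s)$ is
$$G(X)_k=z_{k+1}-\Phi^h(z_k),\qquad h=s/n,\qquad z_n=z_0.\tag{5}$$
Call $X$ *$K$-conditioned* if the Newton matrix $DG(X)$ has a right inverse of Euclidean norm at most $K$.

A zero of $G$ with $z_0\in U$ and $s\in[n,n+1]$ represents either a periodic orbit $p$ of prime period $T_p$ traversed $m$ times, with $mT_p=s$, or a stationary solution $p$. Call this solution *admissible* if all the zeros that represent it are $R^3$-conditioned. Conditioned zeros form a compact set, and near each of them the zero set is a single arc. There are therefore finitely many admissible solutions. Their weights are
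$$w_p=\frac{T_p}{\prod_i|1-\Lambda_{p,i}^m|}\quad\text{(UPO)},\qquad w_p=\int_n^{n+1}\frac{ds}{\prod_i|1-e^{s\lambda_{p,i}}|}\quad\text{(USS)}.\tag{6}$$
Here $\Lambda_{p,i}$ are the $d-1$ nontrivial Floquet multipliers, and $\lambda_{p,i}$ are the $d$ eigenvalues of $DF$. Let $\varphi_p$ be the time average of $\varphi$ on $p$. A *library* is any nonempty set of admissible solutions, and $W=\sum w_p$ is its total weight.

**Theorem 1.** *Assume (A). For every sufficiently small $\kappa$, the following hold for all large even $n$.*

*(i) Every library satisfies $W\le1+C/R$, and for every Lipschitz $\varphi$,*
$$\Big|\frac1W\sum_pw_p\varphi_p-\mu(\varphi)\Big|\le(1-W)_+\,(\sup\varphi-\inf\varphi)+\frac{C\|\varphi\|}{R}.\tag{7}$$

*(ii) If (B) also holds, any library containing all admissible UPOs satisfies*
$$1-W\le C/R+Cq(R).\tag{8}$$
*Its error in Eq. (7) therefore tends to zero, and is $O(e^{-cn}\|\varphi\|)$ for some $c>0$ under (C).*

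**Theorem 2.** *Suppose that the inertial form of Eq. (1) satisfies (A) and (C). For every large $N$ there are at most $N$ UPOs, of periods at most $N+2$, and positive weights $\omega_p$ with sum one, such that*
$$\max_{0\le x\le L}\Big|\sum_p\omega_p\bar u_p(x)-\bar u(x)\Big|\le Ce^{-cN},\tag{9}$$
*where $\bar u_p$ is the average pattern of $p$. The orbits and weights are obtained by linear elimination from the weights (6) and the patterns of the admissible UPOs, without using $\bar u$ or any chaotic trajectory. With (B) in place of (C), the error still tends to zero.*

The bound on the periods is essential to the meaning of Eq. (9). Without it, a single sufficiently long orbit could be arbitrarily accurate.

The proof begins by identifying the weights with a measure on the zeros of $G$. For a $C^1$ map $G$, let $\ell_Y=\delta(G(X)-Y)\,dX$ on the part of the level set $G=Y$ where $DG$ is onto. In any local chart $(G,\pi)$ this means $d\ell_Y=d\pi/|\det D(G,\pi)|$.

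For the map (5), eliminating $z_1,\dots,z_{n-1}$ has unit Jacobian, so $\ell_0=\delta(z_0-\Phi^sz_0)\,dz_0\,ds$. Near a UPO, write $z_0$ in terms of the time $t$ along the orbit and transverse coordinates. The derivative of $z_0-\Phi^sz_0$ with respect to $s$ and the transverse coordinates is block triangular. Its diagonal blocks are $-1$ and $I-M_p^m$, where $M_p$ is the transverse monodromy matrix. Thus $\ell_0=dt/|\det(I-M_p^m)|$, as in Guillemin's trace formula [23]. At a USS, $\ell_0=ds/|\det(I-e^{sDF})|$. In both cases the integral of $\varphi(z_0)$ over the zeros representing $p$ is $w_p\varphi_p$.

The first lemma compares neighboring level sets.

**Lemma 1.** *Let $G$ be a $C^1$ map on $\mathbb R^D$, with $D\le K$. Let $\Psi\ge0$ vanish except at $K$-conditioned points, and let $DG$ be $\alpha$-Hölder with constant $K$ within unit distance of those points where $\Psi>0$. Suppose that $|Y-Y'|\le\epsilon$ and that $\theta=K^3\epsilon^{\alpha/2}$ is below a small absolute constant. Let $\Psi'\ge0$ satisfy $\Psi'(X')\ge\Psi(X)$ whenever $G(X)=Y$, $G(X')=Y'$ and $|X-X'|\le2K\epsilon$. Then*
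$$\ell_{Y'}(\Psi')\ge(1-C\theta)\,\ell_Y(\Psi),$$
*where $C$ is an absolute constant.*

*Proof.* Consider a ball $B(O,\sqrt\epsilon)$ containing a point $X_*$ with $\Psi(X_*)>0$. Put $J=DG(X_*)$, and let $\pi$ be the orthogonal projection onto $\ker J$. The linear map $(J,\pi)$ has an inverse of norm at most $K$. On $B(O,2\sqrt\epsilon)$,
$$\|(J,\pi)^{-1}D(G,\pi)-I\|\le3K^2\epsilon^{\alpha/2}.$$
Hence $(G,\pi)$ is a chart on this ball, and its Jacobian is constant to within a factor $1\pm C\theta$.

By the contraction principle, each $X\in B(O,\sqrt\epsilon)$ with $G(X)=Y$ has a partner $X'$ with $G(X')=Y'$, $\pi X'=\pi X$ and $|X'-X|\le2K\epsilon$. Therefore
$$\ell_{Y'}\big(\Psi'\,1_{B(O,\sqrt\epsilon+2K\epsilon)}\big)\ge(1-C\theta)\,\ell_Y\big(\Psi\,1_{B(O,\sqrt\epsilon)}\big).$$
This is trivially true for all other centers $O$. Integrate over $O\in\mathbb R^D$. The ratio of the volumes of the two balls is $(1+2K\sqrt\epsilon)^D\le1+C\theta$, which gives the claim. ∎

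We always apply Lemma 1 with $K=R^3$ and $\epsilon=2\delta$, where $\delta=R^{-b}$. The exponent $b$ is large and independent of $\kappa$, and one further condition on it is imposed in Lemma 3. The dimension and the Hölder constant of $DG$ are $O(n)$. Taking $\delta^{\alpha/2}\le R^{-11}$, we see that each application loses a factor $1-C/R$ and moves points by at most $\sqrt\delta$. Once $b$ is fixed, we take $\kappa$ so small that
$$\delta^{-2d-2}e^{-\gamma n/2}\le1/R.\tag{10}$$

Next we introduce the kicks. Let $\eta$ be a probability density supported in $|y|\le\delta$, with $\|\eta\|\le C\delta^{-d-1}$, and put $\mu_\delta=\eta*\mu$. Let $Y(y,y')$ have entry $y$ in slot $n-1$, entry $y'$ in slot $n/2-1$, and zeros elsewhere.

A sequence with such a residual consists of two true trajectory arcs, starting at $z=z_0$ and $z'=z_{n/2}$. Eliminate the other points as before, and average $\ell_{Y(y,y')}$ against $\eta(y)\eta(y')$. For $z,z'\in U$ and $s\in[n-1,n+2]$, the result is the restriction to regular points of
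$$d\tau=\eta(z-\Phi^{s/2}z')\,\eta(z'-\Phi^{s/2}z)\,dz\,dz'\,ds.\tag{11}$$

Fix $z'\in U$ and $s$. As a function of $z$, the first factor is a probability density supported in $U$, since $\Phi^{s/2}z'\in\Phi^1(\overline U)$. By Eqs. (3) and (10), the integral over $z$ equals $\mu_\delta(z')+O(1/R)$. The roles of $z$ and $z'$ are symmetric, and $U$ is bounded. Hence
$$\text{the }(z,s)\text{ and }(z',s)\text{ marginals of }\tau\text{ are within }C/R\text{ of }\mu_\delta\otimes ds\text{ in total variation.}\tag{12}$$

*Proof of Theorem 1(i).* By rescaling, assume $0\le\varphi\le1$. Let $\Psi=\varphi(z_0)$ on the zeros representing the library, and $\Psi=0$ elsewhere. Let $\Psi'=\varphi(z_0)+\sqrt\delta\operatorname{Lip}\varphi$ on the set where $z_0,z_{n/2}\in U$ and $n-\sqrt\delta\le s\le n+1+\sqrt\delta$, and $\Psi'=0$ elsewhere. Apply Lemma 1 from the level $0$ to the level $Y(y,y')$, average over the kicks, and use Eq. (12):
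$$\sum_pw_p\varphi_p\le(1+C/R)\,\tau(\Psi')\le\mu(\varphi)+C(1+\operatorname{Lip}\varphi)/R.\tag{13}$$
The choice $\varphi=1$ gives the bound on $W$.

The normalized average $\hat\varphi=W^{-1}\sum w_p\varphi_p$ lies in $[0,1]$ and satisfies $\hat\varphi=\sum w_p\varphi_p+(1-W)\hat\varphi$. Thus Eq. (13) gives the upper half of Eq. (7). Applying this to $1-\varphi$ gives the lower half. ∎

For part (ii) we must show that most kicked trajectories are well conditioned. Put
$$P=\{z:H(z)\le R\},\qquad r=R^{-a},\qquad a=8\Gamma/\chi+2/\alpha.$$
The set $P$ is closed, since the splittings (4) pass to limits. Besides cyclic sequences, we use open sequences of at most $2n$ points. For these $h$ is fixed, and $G$ has slots only between consecutive points.

**Lemma 2.** *Let $h\in[\frac12,2]$. A cyclic or open sequence with $\operatorname{dist}(z_k,P)\le r$ and $|G_k|\le r$ for all $k$ is $R^2$-conditioned.*

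*Proof.* On a variation $(v,\sigma)$ of the points and the period, slot $k$ of $DG$ is
$$v_{k+1}-D\Phi^h(z_k)v_k-(\sigma/n)F(\Phi^hz_k).$$
The last term is absent for open sequences. Given a unit vector $g$ and an index $j$, we construct a variation whose image is nearly $g$ in slot $j-1$ and nearly zero elsewhere.

Choose $\zeta\in P$ within $r$ of $z_j$, and split $g$ at $\zeta$ as in Eq. (4). Let $l=\lceil4\chi^{-1}\ln R\rceil$, which is less than $n/3$ for small $\kappa$. For $|i|\le l$,
$$|z_{j+i}-\Phi^{ih}\zeta|\le Cre^{2\Gamma l}\le CR^{-2/\alpha}.\tag{14}$$
Set
$$v_{j+i}=D\Phi^{ih}(\zeta)g^s\quad(0\le i\le l),\qquad v_{j+i}=-D\Phi^{ih}(\zeta)g^u\quad(-l\le i<0),$$
and set the other entries to zero. In the open case, omit indices outside the sequence.

If the derivatives were evaluated along the orbit of $\zeta$, the image would be $g^s+g^u$ in slot $j-1$. It would vanish elsewhere, apart from two end terms of size $CRe^{-\chi l/2}\le C/R$. By Eq. (14), using the actual derivatives changes each slot by at most $CR^{-2}\cdot R$.

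It remains to produce $\xi F$. In the open case, add $\xi F(z_k)$ to $v_k$ for all $k\ge j$. In the cyclic case, add $\xi(1-i/n)F(z_{j+i})$ to $v_{j+i}$ for $0\le i<n$, and take $\sigma=-\xi$. Since $D\Phi^h(z)F(z)=F(\Phi^hz)$, this adds $\xi F(\zeta)$ to slot $j-1$, with errors $O(Rr)=O(1/R)$ in each slot.

Collect these variations, for all slots and all coordinate vectors $g$, as the columns of a matrix $V$. Then $\|V\|\le CnR$ and $\|DG\,V-I\|\le Cn/R$. For large $n$, the matrix $V(DG\,V)^{-1}$ is a right inverse of norm at most $R^2$. ∎

Hypothesis (B) concerns $\mu$, whereas the arcs in Eq. (11) start from $\mu_\delta$. The next lemma bridges the two.

**Lemma 3.** *Let $h\in[\frac12,2]$, and draw $z$ from $\mu_\delta$. With probability at least $1-C/R-Cq(R)$, all the points $\Phi^{kh}z$, $0\le k\le n/2$, lie within $r/2$ of $P$.*

*Proof.* Let $E$ be the set of points whose trajectories stay in $P$ for $0\le t\le\ln R$, so that $\mu(E)=1-q(R)$. We may assume that $E$ is nonempty. A point within $r_1=rR^{-\Gamma}/3$ of $E$ stays within $r/3$ of $P$ for that length of time.

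Fix a smooth probability density $\rho_0$ supported in $U$, and let $\rho_t$ be its image under $\Phi^t$. Apply Eq. (3) to $\varphi=\min(1,\operatorname{dist}(\cdot,E)/r_1)$. For
$$t\ge t_1=(a+\Gamma+1)\gamma^{-1}\ln R,$$
the $\rho_t$-probability of being at distance $r_1$ or more from $E$ is at most $q(R)+C/R$. The interval $[0,3n]$ is covered by at most $3/\kappa+1$ intervals of length $\ln R$. So a trajectory started from $\rho_{t_1}$ stays within $r/3$ of $P$ up to time $3n$, with probability at least $1-C/R-Cq(R)$.

We now insert a kick. The density $\rho_{t_1}=(\rho_0\circ\Phi^{-t_1})\det D\Phi^{-t_1}$ has $\alpha$-Hölder constant at most $R^{a'}$, where $a'$ is independent of $\kappa$ and $b$. Choose $b$ so large that $R^{a'}\delta^{\alpha/2}\le1/R$ and $\sqrt\delta\le r/6$.

Consider open sequences $z_0,\dots,z_{3n/2}$. For these $\ell_Y=dz_0$ on every level. Let $\Psi=\rho_{t_1}(z_0)$ on true trajectories with all points within $r/3$ of $P$. These are $R^2$-conditioned by Lemma 2. Let $\Psi'=\rho_{t_1}(z_0)+1/R$ on sequences with $z_0\in U$ and all points within $r/2$ of $P$. Both functions vanish elsewhere.

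Apply Lemma 1 from the level $0$ to the level with a single entry $y$ in slot $n-1$, where $|y|\le\delta$. It shows that a trajectory started from $\rho_{t_1}$ and kicked by $y$ at step $n$ has all its points within $r/2$ of $P$, with probability at least $1-C/R-Cq(R)$.

Finally, draw $y$ from $\eta$. The point $z_n$ then has density $\eta*\rho_{t_1+nh}$. By Eqs. (3) and (10), this differs pointwise from $\mu_\delta$ by at most $C/R$, and both densities are supported in $U$. The points $z_n,\dots,z_{3n/2}$ form a true trajectory, so the claim follows. ∎

*Proof of Theorem 1(ii).* Let $\Psi$ be the indicator of the sequences in the support of $\tau$ with $n+\sqrt\delta\le s\le n+1-\sqrt\delta$ and all points within $r/2$ of $P$. Equation (12) and Lemma 3, applied to each of the two arcs, give
$$\tau(\Psi)\ge1-C/R-Cq(R).$$
These sequences are $R^2$-conditioned by Lemma 2.

Let $X'$ be a zero of $G$ within $\sqrt\delta$ of one of them. It has $s\in[n,n+1]$ and $z_0\in U$, and all its points are within $r$ of $P$. Its speed is at least $1/R-Cr>0$, so it represents a periodic orbit. By Lemma 2 it is $R^2$-conditioned.

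Moving the base point along this orbit by a time $t\in[0,h]$ multiplies $DG$ on each side by a block-diagonal matrix built from $D\Phi^{\pm t}$. Moving it by $h$ only relabels the points. All zeros representing the orbit are therefore $e^{4\Gamma}R^2$-conditioned, and the orbit is admissible.

We may thus apply Lemma 1 from the level $Y(y,y')$ to the level $0$, with $\Psi'$ the indicator of the zeros representing admissible UPOs. Averaging over the kicks gives $W\ge(1-C/R)\,\tau(\Psi)$, which proves Eq. (8). ∎

*Proof of Theorem 2.* Take the even $n\in\{N,N+1\}$ and the library of all admissible UPOs. Theorem 1 with $\varphi(z)=u_z(x)$ shows that the weights $w_p/W$ give $\bar u$ uniformly in $x$. The error is $O(e^{-cN})$ under (C), and tends to zero under (B). It remains to reduce the number of orbits.

Since the nonlinearity is analytic, solutions on the attractor extend holomorphically to a fixed strip about the real time axis, with a uniform bound in $H_0^2$ [24]. Cauchy's estimate and Eq. (1) then give $|\partial_t^j\partial_x^iu|\le C^{j+1}j!$ for $i\le3$. Solved for $\partial_x^4u$, Eq. (1) is in Cauchy-Kovalevskaya form with respect to $x$. The derivatives just bounded determine all the others at each point, and the method of majorants gives $|\partial_x^ku|\le C^{k+1}k!$ uniformly on $[0,L]$.

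Let $\Pi$ be truncation to the first $N-1$ Chebyshev coefficients on $[0,L]$. Uniform analyticity implies $\max|u-\Pi u|\le Ce^{-cN}$ on the attractor, and hence also for every $\bar u_p$.

We finish with Carathéodory's reduction, as used in cubature [25]. While more than $N$ weights are positive, the corresponding vectors $(1,\Pi\bar u_p)\in\mathbb R^N$ are linearly dependent. Move the weights along such a dependence until one of them reaches zero. This preserves nonnegativity, the sum of the weights, and the truncated pattern. The process ends with at most $N$ positive weights $\omega_p$, and it changes the full pattern by at most $2Ce^{-cN}$. ∎

The hypotheses are satisfied beyond Axiom A. Araújo and Trindade [26, Corollary B] prove (A) for an open class of flows with Lorenz-like attracting sets. Consider an attractor of this class in $\mathbb R^d$. Its equilibria are hyperbolic. Its tangent space splits continuously into a uniformly contracted bundle and a plane that contains $F$, in which area grows at some rate $\lambda>0$. Its natural measure is a suspension over a cross-section, with a return time that has an exponential tail [26].

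A point within $\epsilon$ of an equilibrium needs a time of order at least $\ln(1/\epsilon)$ to reach the section. So $\mu(|F|<\epsilon)$ is bounded by a power of $\epsilon$. By a union bound,
$$S(z)=\sup_{k\ge0}\frac{e^{-\lambda k/4}}{|F(\Phi^{-k}z)|}$$
has a power-law tail. Pull back a unit vector of the plane by $k$ time units. By area growth, its component normal to $F$ is at most $CSe^{-3\lambda k/4}$. Its coefficient along $F$ therefore changes by at most $CS^2e^{-\lambda k/2}$ in the next step. Subtracting the limiting multiple of $F$ gives the vector $g^u$ of Eq. (4). Thus $H\le CS^2$ for small $\chi$, so (C) holds, and Theorem 1 gives exponential convergence for these attractors with no further assumption.

In conclusion, pruning by the Newton matrix and weighting by Eq. (6) give the natural averages of an exponentially relaxing, nonuniformly hyperbolic flow. Stationary solutions may be included, but they are not needed, and neither is symmetry pruning. For an incomplete library, the deficit $1-W$ bounds the error up to an exponentially small term. For the KS pattern, $N$ orbits of total period $O(N^2)$ give error $O(e^{-cN})$.

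Two limitations remain. Hypotheses (A)-(C) have not been proved for Eq. (1) at $L=50$, so Theorem 2 is conditional there. Also, $N$ counts the orbits kept in the average. They are selected from a list that is in general exponentially long in $N$, and we do not claim that an arbitrary set of $N$ computed orbits attains Eq. (9).

---

[1] S. M. Zoldi, arXiv:chao-dyn/9903020 (1999).

[2] S. M. Zoldi and H. S. Greenside, Phys. Rev. E **57**, R2511 (1998); S. M. Zoldi, Phys. Rev. Lett. **81**, 3375 (1998).

[3] J. H. Hannay and A. M. Ozorio de Almeida, J. Phys. A **17**, 3429 (1984).

[4] C. Grebogi, E. Ott, and J. A. Yorke, Phys. Rev. A **37**, 1711 (1988).

[5] W. Parry and M. Pollicott, Astérisque **187-188** (1990).

[6] R. Artuso, E. Aurell, and P. Cvitanović, Nonlinearity **3**, 325 (1990); H. H. Rugh, Nonlinearity **5**, 1237 (1992).

[7] S. Dawson, C. Grebogi, T. Sauer, and J. A. Yorke, Phys. Rev. Lett. **73**, 1927 (1994).

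[8] Y.-C. Lai, Y. Nagai, and C. Grebogi, Phys. Rev. Lett. **79**, 649 (1997).

[9] C. P. Dettmann and G. P. Morriss, Phys. Rev. Lett. **78**, 4201 (1997).

[10] N. B. Tufillaro, arXiv:2612.12065 (2026).

[11] J. Page, P. Norgaard, M. P. Brenner, and R. R. Kerswell, Proc. Natl. Acad. Sci. USA **121**, e2320007121 (2024).

[12] J. L. Pughe-Sanford, S. Quinn, T. Balabanski, and R. O. Grigoriev, arXiv:2307.09626.

[13] K. Gelfert and C. Wolf, arXiv:0901.2139.

[14] J. Buzzi, S. Crovisier, Y. Lima, C. Luo, and D. Yang, arXiv:2608.14095 (2026).

[15] M. J. Pacifico, F. Yang, J. Yang, and R. Zheng, arXiv:2608.02186 (2026).

[16] P. Cvitanović, C. P. Dettmann, R. Mainieri, and G. Vattay, J. Stat. Phys. **93**, 981 (1998); C. Liverani, Discrete Contin. Dyn. Syst. **13**, 1203 (2005).

[17] B. A. Coomes, H. Koçak, and K. J. Palmer, Numer. Algorithms **14**, 55 (1997).

[18] S. Ben Ovadia and F. Rodriguez Hertz, arXiv:2308.03910.

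[19] *Exponentially mixing SRB measures with exponential Pesin tails are exponentially mixing of all orders*, arXiv:2612.36292 (2026).

[20] R. Bowen, Amer. J. Math. **94**, 1 (1972).

[21] B. Nicolaenko, B. Scheurer, and R. Temam, Physica D **16**, 155 (1985).

[22] S.-N. Chow, K. Lu, and G. R. Sell, J. Math. Anal. Appl. **169**, 283 (1992); S. Zelik, arXiv:1303.4457, Secs. 2.5 and 2.6.

[23] V. Guillemin, Duke Math. J. **44**, 485 (1977).

[24] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chap. 3.

[25] C. Litterer and T. Lyons, Ann. Appl. Probab. **22**, 1301 (2012).

[26] V. Araújo and E. Trindade, arXiv:2012.13183.
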